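\documentclass[a4paper,11pt]{article}
\usepackage{stmaryrd}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Expressing Second-order Sentences with Arbitrary First-order Team Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang showed that intuitionistic implication raises the expressive power of dependence logic from $\Sigma^1_1$ to full second-order logic. We prove that this jump reflects a general law. We add arbitrary operators with first-order accessibility relations to the team logic of all $\Sigma^1_1$ properties. The resulting logic has the L\"owenheim--Skolem property if and only if its sentences are expressible in dependence logic. If the operators may be used with parameters and relativized, then every proper extension is equivalent to second-order logic on countably infinite models. Moreover, it is either recursively compact or, assuming GCH, equivalent to second-order logic on all sufficiently large models. Both cases occur: there is a least proper extension, and it is compact.
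\end{abstract}

\section{Introduction}

Dependence logic ($\D$) \cite{Van07} is based on the team semantics of Hodges \cite{Hodges}, and its sentences have the expressive power of existential second-order logic $\Sigma^1_1$. Team semantics admits many further connectives, and several of them are known to lead all the way to full second-order logic ($\SO$). This holds for classical negation \cite{Van07,KN}. Yang \cite{Yang} proved it for the intuitionistic implication of Abramsky and V\"a\"an\"anen \cite{AV}. Recent work shows that this implication has second-order effects even in very weak team logics \cite{KC,EK}.

These results concern one connective at a time. They do not say which operators cause the jump, or whether an operator can stop between $\Sigma^1_1$ and $\SO$. Galliani \cite{Gal14,Gal18} has called for a general theory of operators in team semantics, and in particular of those that are \emph{safe} for a logic, meaning that they do not increase the expressive power of its sentences. In this paper, we answer these questions for all operators that are given, as in Kripke semantics, by a first-order accessibility relation between teams. This class contains all the connectives and quantifiers of the BID-logic of \cite{AV}, classical negation, and all first-order dependency atoms. Our base logic $\E$ is the extension of $\D$ that defines all $\Sigma^1_1$ properties of teams; it has the same sentences as $\D$, up to equivalence.

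We divide the operators into \emph{tame} and \emph{wild} ones. An operator turns out to be wild exactly when it has a negative argument, or it quantifies universally over teams and some team over a countable model has uncountably many successors. Our first result (Theorem \ref{lindstrom}) says that the tame operators are precisely the safe ones, and that every wild operator destroys the L\"owenheim--Skolem property. So, among the logics considered here, that property alone characterizes the expressive power of $\D$. Shelah and V\"a\"an\"anen \cite{SV} showed that Lindstr\"om's theorem fails for $\Sigma^1_1$ among arbitrary abstract logics without negation, and asked for some model-theoretic characterization of $\Sigma^1_1$ as a maximal logic. We obtain one within the class of logics generated by first-order operators; the question for arbitrary abstract logics is not settled here.

Our main result (Theorem \ref{main}) is a trichotomy for logics in which the operators can be relativized and can carry parameters. Either such a logic is equivalent to $\D$, or it is equivalent to $\SO$ on countably infinite models. In the latter case it is either recursively compact, or equivalent to $\SO$ in all sufficiently large cardinalities $\kappa$ with $2^{<\kappa}=\kappa$. The compact case does occur. Every wild operator defines the quantifier over the branches of a tree, and this quantifier generates a compact logic.

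The closest earlier classification is Shelah's theorem that there are just four first-order definable second-order quantifiers \cite{Sh73}. There the condition on the quantified relation has no relation parameter, whereas a team operator depends on the current team. We build on two classical ideas. The dividing line between tame and wild is that of the Chang--Makkai theorem \cite{Chang,Makkai}, and the tree of elementary extensions in Lemma \ref{realization} is a version of the construction used to count expansions in \cite{Chang,Makkai,Reyes,Sh71}. Our use of it rests on the observation that the construction can be certified in first-order logic, and therefore yields a translation between logics. The existence of models without undefinable branches, and its use for compactness, are due to Shelah \cite{Sh78}. We include proofs of the forms that we need.

We work in ZFC and use basic first-order model theory freely. Vocabularies are relational, models are nonempty, and $M$ denotes both a model and its domain. A team with $n$ variables is identified with a subset of $M^n$. A sentence is true in $M$ if it is satisfied by the team $\{\emptyset\}=M^0$. Two logics are \emph{equivalent} on a class of models if every sentence of each has the same models in that class as some sentence of the other. The only result on team semantics that we use is that $\D$ is equivalent to $\Sigma^1_1$ on all models \cite{Van07}.

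\section{Team Logics Generated by First-order Operators}

In this section, we define the operators and the logics to be classified. Every formula has an \emph{arity} $n$ and is evaluated on teams $X\subseteq M^n$. Sentences are the formulas of arity $0$.

\begin{definition}
An \emph{operator} $O$ with $k\geq 0$ arguments consists of
\begin{itemize}
\item a first-order sentence $\theta(R,S_1,\dots,S_k)$, the \emph{guard}, which contains only equality and the relation symbols shown;
\item a \emph{sign}, positive or negative, for each argument;
\item a \emph{kind}, which is either \emph{diamond} or \emph{box}.
\end{itemize}
If each $\phi_i$ has the arity of $S_i$, then $O(\phi_1,\dots,\phi_k)$ is a formula with the arity of $R$. Say that $Y_i$ \emph{passes} if $M\models_{Y_i}\phi_i$ and the $i$-th argument is positive, or $M\not\models_{Y_i}\phi_i$ and it is negative. Then $M\models_X O(\phi_1,\dots,\phi_k)$ means the following:
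\begin{itemize}
\item for a diamond, there are $Y_1,\dots,Y_k$ with $(M,X,\ov Y)\models\theta$ such that every $Y_i$ passes;
\item for a box, whenever $(M,X,\ov Y)\models\theta$, some $Y_i$ passes.
\end{itemize}
The operator is \emph{positive} if all its arguments are. To exclude a degenerate case, we require the guard of a non-positive operator to have an infinite model.
\end{definition}

The positive diamonds are the first-order definable instances of the Kripke operators of \cite{HLV}, where the notion is credited to L\"uck. Diamonds without arguments are the first-order dependency atoms. They include the dependence and independence atoms, an atom true in every team, and an atom true in no team. Some other familiar operators are listed below, with one operator for each arity of $R$.
\begin{center}
\begin{tabular}{llll}
operator & kind & signs & guard\\ \hline
conjunction $\wedge$ & diamond & $+,+$ & $S_1=S_2=R$\\
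split disjunction $\otimes$ & diamond & $+,+$ & $R=S_1\cup S_2$\\
$\exists x$ & diamond & $+$ & $S_1$ is a function with domain $R$\\
$\forall x$ & diamond & $+$ & $S_1=R\times M$\\
intuitionistic disjunction $\ovee$ & box & $+,+$ & $S_1=S_2=R$\\
intuitionistic implication $\to$ & box & $-,+$ & $S_1=S_2\subseteq R$\\
linear implication $\multimap$ & box & $-,+$ & $S_2=R\cup S_1$\\
classical negation $\thicksim$ & box & $-$ & $S_1=R$
\end{tabular}
\end{center}

\begin{definition}
Let $\OO$ be a family of operators. The formulas of $\LL(\OO)$ are built from first-order literals by $\ovee$, by all positive diamonds, and by the members of $\OO$. As usual, a team satisfies a literal if all its assignments do. We write $\E$ for $\LL(\emptyset)$.
\end{definition}

Thus $\E$ contains $\D$. Writing out the semantic clauses translates every formula of $\LL(\OO)$ into $\SO$, with a relation symbol for the team.

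One team can hold several relations. For $X\subseteq M^m$ and $Z\subseteq M^r$, put
\[
X\oplus Z=\{(\ov a,\ov b,c,d)\in M^{m+r+2}\mid (c=d\text{ and }\ov a\in X)\text{ or }(c\neq d\text{ and }\ov b\in Z)\}.
\]
If $|M|\geq 2$, then $X$ and $Z$ are recovered from $X\oplus Z$ by fixed first-order formulas. The \emph{code} of a tuple $X_1,\dots,X_m$ is $X_1\oplus\dots\oplus X_m$, and the code of the empty tuple is $\{\emptyset\}$.

Let $\KK$ be a class of infinite models. A property $\Phi(\ov X)$ of a model and a tuple of relations on it is \emph{definable on $\KK$} in a logic if some formula is satisfied, in each $M\in\KK$, by the code of $\ov X$ exactly when $\Phi(\ov X)$ holds. If $\KK$ is not mentioned, it is the class of all infinite models. Elements are treated as singleton relations.

\begin{lemma}\label{closure}
The properties definable on $\KK$ in $\LL(\OO)$ include all $\Sigma^1_1$ properties. They are closed under conjunction, disjunction, existential quantification over relations, and substitution of first-order definable relations.
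\end{lemma}
\begin{proof}
Conjunction and disjunction are given by $\wedge$ and $\ovee$. Let $\rho(\ov X,\ov Y)$ be a first-order condition that does not mention the vocabulary of $M$. Coding and decoding are first-order, so the passage from $\Phi(\ov Y)$ to $\exists\ov Y(\rho(\ov X,\ov Y)\wedge\Phi(\ov Y))$ is performed by a positive diamond. This gives all the assertions for conditions that do not mention the vocabulary. Finally, a relation $P$ of the vocabulary can be copied into a relation variable, because $X=P^M$ holds if and only if $X$ satisfies $P(\ov x)$ and the complement of $X$ satisfies $\neg P(\ov x)$.
\end{proof}

An arbitrary operator may forget the current team altogether, so that no information reaches its arguments. For the main theorem we need operators to behave like quantifiers, which can be used with parameters and relativized. Let $\theta^U(X,\ov Y)$ be the first-order statement that $U$ is a nonempty set, $X$ and $\ov Y$ are relations on $U$, and $(U,X,\ov Y)\models\theta$.

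\begin{definition}
Let $O$ have guard $\theta$. For each arity of a parameter $Z$, let $O^+$ be the operator with the same kind and signs as $O$ whose guard leads from the team $X\oplus U\oplus Z$ to the tuples
\[
(Y_1\oplus Z,\dots,Y_k\oplus Z)\quad\text{such that}\quad \theta^U(X,\ov Y).
\]
(On a team that is not a code, $X,U,Z$ are whatever the decoding formulas return.) The logic $\LL^+(\OO)$ is obtained from $\LL(\OO)$ by adding all the operators $O^+$ with $O\in\OO$.
\end{definition}

The logic $\LL^+(\OO)$ is itself of the form $\LL(\OO')$, so Lemma \ref{closure} applies to it. For $\to$ and for $\thicksim$, passing from $\LL$ to $\LL^+$ makes no difference on sentences, since $\LL$ is already equivalent to $\SO$ by \cite{Yang,KN}.

\section{Sentences with Tame Operators are Expressible in Dependence Logic}

In this section, we introduce the dividing line and treat its easy side.

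\begin{definition}
A $\Sigma^1_1$ sentence $\Theta(R,S)$ is \emph{thin} if there are finitely many first-order formulas $\delta_j(\ov x,\ov y)$ in the vocabulary $\{R\}$ such that, in every infinite model of $\Theta$, the relation $S$ is defined by $\delta_j(\ov x,\ov b)$ for some $j$ and some parameters $\ov b$. Otherwise it is \emph{wide}.

For a guard $\theta(R,S_1,\dots,S_k)$, let $\theta_i(R,S_i)$ be the result of quantifying existentially all $S_j$ with $j\neq i$. An operator is \emph{tame} if it is a positive diamond, or a positive box for which every $\theta_i$ is thin. Otherwise it is \emph{wild}.
\end{definition}

For example, $\ovee$ is tame, and so is the box ``every singleton subteam satisfies $\phi$''. The positive box that takes $\phi$ to ${=}(x,y)\to\phi$ is wild.

\begin{lemma}\label{tame}
If every operator in $\OO$ is tame, then every formula of $\LL^+(\OO)$ has a $\Sigma^1_1$ translation that is valid in all models. Hence $\LL(\OO)$ and $\LL^+(\OO)$ are equivalent to $\D$.
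\end{lemma}
\begin{proof}
Let $O$ be a tame box, and let the formulas $\delta_{i,j}$ witness that $\theta_i$ is thin. By compactness, there is an $n$ such that they work in all models of $\theta$ with at least $n$ elements. A relation on a set with fewer than $n$ elements can be defined by listing its tuples with parameters. So, after adding finitely many formulas, we may assume that the $\delta_{i,j}$ work in all models of $\theta$. Relativizing them to $U$ shows that each $O^+$ is tame. If $O$ is a positive diamond, then so is $O^+$. It therefore suffices to treat $\LL(\OO)$.

We argue by induction on formulas. Literals, $\ovee$ and positive diamonds are immediate. Let $O$ be a box as above, and let $\Phi_i(S_i)$ be $\Sigma^1_1$ translations of its arguments. Then $O(\phi_1,\dots,\phi_k)$ is equivalent to the conjunction, over all $j_1,\dots,j_k$, of
\[
\forall\ov y_1\dots\forall\ov y_k\Big(\theta(R,\Delta_1,\dots,\Delta_k)\to\bigvee_{i=1}^k\Phi_i(\Delta_i)\Big),
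\]
where $\Delta_i$ stands for $\{\ov x\mid\delta_{i,j_i}(\ov x,\ov y_i)\}$. The antecedent is first-order, and $\Sigma^1_1$ is closed under conjunction, disjunction and first-order universal quantification.
\end{proof}

\section{Wild Operators Destroy the L\"owenheim--Skolem Property}

In this section, we show that the relations satisfying any wide condition can be made to represent all the branches of any given tree. Our trees have levels in an arbitrary linear order, which makes the notion first-order.

\begin{definition}
A \emph{tree} consists of a nonempty linear order $(I,<)$ of \emph{levels}, a set $T$ of \emph{nodes}, a map $\lev:T\to I$, and a node $t|i$ of level $i$ for every $t\in T$ and $i\leq\lev(t)$. We require $t|\lev(t)=t$ and $(t|i)|j=t|j$ for $j\leq i$. We call $t|i$ a \emph{restriction} of $t$, and $t$ an \emph{extension} of $t|i$. A \emph{branch} is a set of nodes that is closed under restriction and contains exactly one node of each level. The tree is \emph{on} $M$ if $I,T\subseteq M$.
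\end{definition}

Fix a wide sentence $\Theta(R,S)$. By introducing relation symbols for subformulas, write it as $\exists\ov P\,\chi(R,S,\ov P)$, where $\chi$ is a relational $\forall\exists$ sentence.

\begin{definition}
A \emph{realization} of a tree on a set $A$ consists of a relation $R$ on $A$, sets $A_i\subseteq A$ for $i\in I$, and relations $S_t,\ov P_t$ on $A_{\lev(t)}$ for $t\in T$. Writing $\mathfrak A_t$ for the model with domain $A_{\lev(t)}$, the restriction of $R$, and $S_t,\ov P_t$, we require that
\begin{description}
\item[(i)] the sets $A_i$ are nonempty, increase with $i$, and have union $A$;
\item[(ii)] $\mathfrak A_t\models\chi$, and $\mathfrak A_{t|i}$ is a substructure of $\mathfrak A_t$;
\item[(iii)] $S_t\neq S_{t'}$ whenever $t,t'$ are distinct nodes of the same level.
\end{description}
\end{definition}

\begin{lemma}\label{realization}
Let $A$ be an infinite set. Every tree with $|I|,|T|\leq|A|$ has a realization on $A$.
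\end{lemma}
\begin{proof}
Let $\Gamma$ consist of $\chi$, the axioms of infinity, and the sentences
\[
\neg\exists\ov y\,\forall\ov x\,(S\ov x\leftrightarrow\delta(\ov x,\ov y))
\]
for all $\delta$ in the vocabulary $\{R\}$. Since $\Theta$ is wide, $\Gamma$ is consistent.

\emph{Claim.} Let $\mathfrak B_1,\dots,\mathfrak B_m$ be models of $\Gamma$, not necessarily distinct, with the same reduct $(B,R)$. Then they have elementary extensions that have the same $\{R\}$-reduct and pairwise distinct interpretations of $S$.

A difference between two interpretations of $S$ persists in extensions. So it is enough to separate one pair $p\neq q$, and then repeat. Let $D_j$ be the elementary diagram of $\mathfrak B_j$, written with private copies $S^j,\ov P^j$ of the symbols $S,\ov P$. The symbol $R$ and the constants for $B$ are shared. All the $D_j$ hold in the joint expansion $\mathfrak B$ of $(B,R)$.

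Suppose that $\bigcup_j D_j$ implies $S^p=S^q$. Then this follows from some $\alpha\in D_p$ together with a conjunction $\beta$ of members of the other diagrams. For new constants $\ov c$ we have
\[
\alpha\wedge S^p\ov c\ \models\ \beta\to S^q\ov c .
\]
Craig's theorem gives an interpolant $\delta(\ov c,\ov b)$, with $\delta$ in the vocabulary $\{R\}$ and $\ov b$ in $B$. In $\mathfrak B$ we obtain
\[
S^p\subseteq\{\ov a\mid\delta(\ov a,\ov b)\}\subseteq S^q=S^p,
\]
contrary to $\mathfrak B_p\models\Gamma$. Hence $\bigcup_jD_j$ has a model in which $S^p\neq S^q$, and the claim follows.

Suppose now that the tree is finite. Assign a fixed model of $\Gamma$ to all nodes of the first level, and apply the claim. At each later level, assign to every node the model of its restriction to the preceding level, and apply the claim again. This gives a realization in which all the sets $A_i$ are infinite.

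For an arbitrary tree, fix $i_0\in I$. Take a vocabulary with symbols $R$, $A_i$ ($i\in I$), $S_t,\ov P_t$ ($t\in T$), and $|A|$ constants. Consider the first-order theory saying that the constants are distinct members of $A_{i_0}$, and that all the requirements for a realization hold, except that the $A_i$ need not cover the domain. A finite part of this theory concerns only a finite tree, obtained by restricting the nodes mentioned to the finitely many levels involved. So the theory has a model of cardinality $|A|$. In that model $\bigcup_iA_i$ has cardinality $|A|$. Restrict $R$ to this union and transfer everything to $A$ by a bijection.
\end{proof}

For a tree on $M$, a realization on $M$ is given by finitely many relations, such as $\{(i,a)\mid a\in A_i\}$ and $\{(t,\ov a)\mid\ov a\in S_t\}$. Being a realization is a first-order property of these relations. The set
\[
B_S=\{t\in T\mid \text{the restriction of $S$ to $A_{\lev(t)}$ is }S_t\}
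\]
is first-order definable from them and $S$.

\begin{lemma}\label{decode}
Fix a tree on $M$ and a realization of it on $M$. For any property $\Phi$, every branch satisfies $\Phi$ if and only if
\begin{equation}\label{key}
\forall S\,\big(\Theta(R,S)\to(B_S\text{ is not a branch, or }\Phi(B_S))\big).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to show that every branch $B$ equals $B_S$ for some $S$ with $\Theta(R,S)$. The models $\mathfrak A_t$ for $t\in B$ form a chain. Its union $(M,R,S,\ov P)$ satisfies $\chi$, because $\chi$ is $\forall\exists$. Thus $\Theta(R,S)$ holds and $B\subseteq B_S$. By (iii), $B_S$ has at most one node of each level, so $B_S=B$.
\end{proof}

\begin{remark}
Apply the two lemmas to the binary tree $2^{<\omega}$ and a countable $M$. They show that a wide $\Theta$ has $2^{\aleph_0}$ solutions $S$ for some $R$ on $M$, while a thin one clearly has only countably many for each $R$. This is the countable form of the Chang--Makkai theorem, and it gives the description of wild operators in the introduction.
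\end{remark}

A logic has the \emph{L\"owenheim--Skolem property} if each of its sentences with an infinite model has a countably infinite model. The next theorem needs neither parameters nor relativization.

\begin{theorem}\label{lindstrom}
For every family $\OO$ of operators, the following are equivalent:
\begin{description}
\item[(1)] every operator in $\OO$ is tame;
\item[(2)] $\LL(\OO)$ is equivalent to $\D$;
\item[(3)] $\LL(\OO)$ has the L\"owenheim--Skolem property.
\end{description}
\end{theorem}
\begin{proof}
Lemma \ref{tame} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) holds because $\Sigma^1_1$ has the property. For (3)$\Rightarrow$(1), take a vocabulary with symbols for a tree and a binary symbol $C$. Let $\sigma_0$ be the first-order sentence saying that we have a tree with at least one node, that every node has an extension at every higher level, and that every node has two distinct extensions at some common level. Let $\sigma$ be the $\Pi^1_1$ sentence
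\[
\sigma_0\ \wedge\ \text{``every branch equals $\{t\mid C(a,t)\}$ for some $a$''}.
\]
It has a model of cardinality $2^{\aleph_0}$, whose tree is $2^{<\omega}$.

It has no countable model. Indeed, in a countable model of $\sigma_0$ there is a cofinal sequence $i_0<i_1<\dots$ of levels. We can choose nodes $t_s$ for $s\in2^{<\omega}$ such that $t_{s0}$ and $t_{s1}$ are distinct extensions of $t_s$ at a common level above $i_{|s|}$. These determine $2^{\aleph_0}$ branches.

Now let $O\in\OO$ be wild, with guard $\theta$. There are two cases.

Suppose that $O$ has a negative argument. By Lemma \ref{closure}, we can put into that argument a formula which, on an infinite $M$ and any team, is satisfied if and only if $M\models\neg\sigma$. Fill the other arguments with atoms that always pass if $O$ is a diamond, and never pass if $O$ is a box. Call the resulting formula $\phi$. If $\exists\ov Y\theta(X,\ov Y)$ holds, then $M\models_X\phi$ if and only if $M\models\sigma$. The guard has a model of every infinite cardinality. Hence, on infinite models, $\sigma$ is equivalent to
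\begin{equation}\label{neg}
\exists X\,\big(\exists\ov Y\theta(X,\ov Y)\text{ and }M\models_X\phi\big),
\end{equation}
which is definable by Lemma \ref{closure}. So (3) fails.

Otherwise $O$ is a positive box and some $\Theta=\theta_i$ is wide. Add to the vocabulary symbols for a realization, including $R$. Let $\Phi(B)$ say that $B=\{t\mid C(a,t)\}$ for some $a$. The consequent of (\ref{key}) is then a first-order property of $S$. Put a formula defining it into the $i$-th argument of $O$, and put atoms that never hold into the others. The resulting formula is satisfied by the team $R$ exactly when (\ref{key}) holds. By Lemmas \ref{closure} and \ref{decode}, the statement ``$\sigma$ holds and the new symbols form a realization on $M$'' is definable. It has no countable model, and by Lemma \ref{realization} it has a model of cardinality $2^{\aleph_0}$. Again (3) fails.
\end{proof}

\section{The Least Proper Extension is Compact}

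From now on we consider the logics $\LL^+(\OO)$. Let $\Br$ be the positive box with the guard ``$R$ is the code of a tree and $S_1$ is a branch of it''. It is wild, since a countable tree can have uncountably many branches. In this section, we show that it is the weakest wild operator and that its logic is compact.

\begin{lemma}\label{branch}
Suppose that $\OO$ contains a wild operator, and let $\Phi(B,\ov Z)$ be definable on $\KK$ in $\LL^+(\OO)$. Then so is the property
\[
\text{``$T$ is a tree and every branch $B$ of $T$ satisfies $\Phi(B,\ov Z)$''.}
\]
The definable properties are also closed under universal quantification over elements. If some operator in $\OO$ is not positive, then all second-order properties are definable.
\end{lemma}
\begin{proof}
Suppose that $O\in\OO$ has a negative argument, and let $\Psi(Z)$ be definable. Repeat the construction of (\ref{neg}) with $O^+$, taking $U=M$, and putting into the negative argument a formula that is satisfied by $Y\oplus Z$ exactly when $\Psi(Z)$ holds. The result defines the complement of $\Psi$. With Lemma \ref{closure}, this gives all the assertions.

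Otherwise some $O\in\OO$ is a positive box with a wide $\Theta=\theta_i$. By Lemmas \ref{realization} and \ref{decode}, the required property is equivalent to
\[
\text{``$T$ is a tree, and it has a realization on $M$ for which (\ref{key}) holds''.}
\]
Condition (\ref{key}) is expressed by $O^+$ with $X=R$ and $U=M$. The parameter codes the tree, the realization and $\ov Z$, and the arguments other than the $i$-th never hold. Now apply Lemma \ref{closure}.

Finally, quantification over elements is quantification over the branches of a tree that has one level and has $M$ as its set of nodes.
\end{proof}

To prove compactness we pass through Henkin semantics. A \emph{general model} is a pair $(M,\GG)$, where $\GG$ is a set of relations on $M$ that contains every relation first-order definable in $M$ from members of $\GG$. Formulas are evaluated on teams in $\GG$ as before, except that the teams $Y_i$ range only over $\GG$. The general model is \emph{correct for $\OO$} if, for every box in $\OO$ with guard $\theta$,
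\[
U,X\in\GG\text{ and }\theta^U(X,\ov Y)\quad\text{imply}\quad Y_1,\dots,Y_k\in\GG .
\]

\begin{lemma}\label{transfer}
Let all operators in $\OO$ be positive, and let $(M,\GG)$ be correct for $\OO$. Every sentence of $\LL^+(\OO)$ that is true in $(M,\GG)$ is true in $M$.
\end{lemma}
\begin{proof}
We show by induction that if $X\in\GG$ satisfies a formula in $(M,\GG)$, then it does so in $M$. This is clear for literals and $\ovee$. For a positive diamond, the witnesses in $\GG$ are witnesses in $M$ by the induction hypothesis. For a box $O$ or $O^+$, correctness and closure under definability show that every tuple accessible from $X$ lies in $\GG$. One of its components satisfies the corresponding argument in $(M,\GG)$, and hence in $M$.
\end{proof}

General models arise from models of set theory. Let $N$ be such a model, possibly ill-founded, and let $m$ be a model in the sense of $N$, with domain $d$. The $N$-elements of $d$ form the domain of an actual model $M$. A relation on $M$ is \emph{internal} if it has the form
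\[
x^N=\{\ov a\mid N\models\langle\ov a\rangle\in x\},
\]
where $x$ is a relation on $d$ in the sense of $N$. The internal relations form a set $\GG$ as above. By induction on formulas, $N$ regards a given sentence as true in $m$ exactly when it is true in $(M,\GG)$.

Let $\mathrm{ZFC}^-$ be set theory without the power set axiom, formulated with collection and the well-ordering principle. It holds in the structure $H(\nu)$ of sets of hereditary cardinality less than $\nu$, for every regular uncountable $\nu$. The next lemma is a form of Shelah's theorem \cite{Sh78}. The proof follows the usual construction of rather classless models by conservative extensions \cite[Chapter 2]{KS}.

\begin{lemma}\label{classless}
Let $N_0\models\mathrm{ZFC}^-$, and let $d\in N_0$ have a power set in $N_0$. Then $N_0$ has an elementary extension $N$ in which every branch of every internal tree on $d$ is internal.
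\end{lemma}
\begin{proof}
Call an elementary extension $N'\prec N''$ \emph{conservative} if for every $b\in N''$ there is a subset $a$ of $d$ in $N'$ such that $a$ and $b$ have the same members among the $N'$-elements of $d$. This relation is transitive and is preserved by unions of chains.

Let $N'\succeq N_0$, and let $I$ be a nonempty linearly ordered subset of $d$ in $N'$. In $N'$ there is an ultrafilter $u$ on $I$ containing all the sets $\{j\mid j\geq i\}$. Form the ultrapower $N''$ of $N'$ by $u$, using only those functions on $I$ that belong to $N'$. Separation, collection and choice in $N'$ give \L o\'s's theorem, so $N'\prec N''$. We have $|N''|=|N'|$, and the class of the identity function is an element of $I$ that bounds all the old elements of $I$. The extension is conservative: if $b$ is the class of $f$, take
\[
a=\{x\in d\mid\{i\in I\mid x\in f(i)\}\in u\},
\]
computed in $N'$.

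Let $\mu=|N_0|^+$. Iterate this construction to obtain a continuous chain $(N_\xi)_{\xi<\mu}$ of models of cardinality $|N_0|$, with union $N$. By bookkeeping, arrange that every internal linear order on a nonempty subset of $d$ is treated at unboundedly many stages. The model $N$ is conservative over every $N_\xi$.

Let $B$ be a branch of an internal tree on $d$, and suppose that the tree belongs to $N_{\xi_0}$. For $\xi\geq\xi_0$, some level in $N$ bounds all the levels in $N_\xi$. Let $t_\xi$ be the node of $B$ at that level. A node in $N_\xi$ belongs to $B$ if and only if it is a restriction of $t_\xi$, and the set of these restrictions is internal. By conservativity, there is a subset $a_\xi$ of $d$ in $N_\xi$ with
\[
B\cap N_\xi=(a_\xi)^N\cap N_\xi .
\]
If $\xi$ is a limit, then $a_\xi\in N_\eta$ for some $\eta<\xi$. By Fodor's lemma, one $\eta$ works for unboundedly many $\xi$. Since $|N_\eta|<\mu$, one element $a$ equals $a_\xi$ for unboundedly many $\xi$. Hence $B=a^N$.
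\end{proof}

\begin{theorem}\label{compact}
On infinite models, $\LL^+(\{\Br\})$ is contained in every logic $\LL^+(\OO)$ that is not equivalent to $\D$. It satisfies the compactness theorem for arbitrary sets of sentences, and the first-order consequences of each of its sentences are recursively enumerable.
\end{theorem}
\begin{proof}
The first assertion follows from Lemmas \ref{tame}, \ref{closure} and \ref{branch}, by induction on formulas.

Add to the language of set theory a constant $d$, and a constant $c_P$ for each relation symbol $P$. For a sentence $\phi$, let $\phi^\#$ be the set-theoretic sentence that spells out the truth of $\phi$ in the model with domain $d$ and relations $c_P$. For a set $\Sigma$ of sentences, let $\Sigma^\#$ consist of $\mathrm{ZFC}^-$, the sentences $\phi^\#$ for $\phi\in\Sigma$, and the statements that $d$ is nonempty, that $d$ has a power set, and that each $c_P$ is a relation on $d$ of the right arity.

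If $\Sigma$ has a model, then a sufficiently large $H(\nu)$ expands to a model of $\Sigma^\#$. Conversely, let $N_0\models\Sigma^\#$, and take $N$ as in Lemma \ref{classless}. The general model given by $N$ satisfies $\Sigma$ and is correct for $\{\Br\}$. By Lemma \ref{transfer}, $\Sigma$ has a model.

Thus $\Sigma$ is satisfiable if and only if the first-order theory $\Sigma^\#$ is consistent, and compactness follows. A first-order sentence $\alpha$ follows from $\phi$ exactly when the recursive theory $\{\phi,\neg\alpha\}^\#$ is inconsistent.
\end{proof}

\section{Second-order Sentences are Expressible with Wild Operators}

In this section, we prove the main theorem. We first show that the quantifier over branches yields all of $\SO$ as soon as finiteness can be expressed. We then express finiteness in two different ways.

A \emph{set tree} over a linear order $(I,<)$ is a tree with levels $I$, together with a set $F_t\subseteq\{j\mid j\leq\lev(t)\}$ for each node $t$, such that
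\begin{itemize}
\item $F_{t|i}=F_t\cap\{j\mid j\leq i\}$;
\item distinct nodes of the same level carry distinct sets;
\item the sets carried at level $i$ include $\emptyset$ and are closed under adding one element $j\leq i$.
\end{itemize}
These conditions are first-order. For a branch $B$, put $F_B=\bigcup_{t\in B}F_t$. If $F\subseteq I$ and $F\cap\{j\mid j\leq i\}$ is carried at level $i$ for every $i$, then $F=F_B$ for a branch $B$. The set tree is \emph{full} if, for every $i$, all subsets of $\{j\mid j\leq i\}$ are carried at level $i$.

\begin{lemma}\label{bootstrap}
Suppose that $\OO$ contains a wild operator and that ``$P$ is finite'' is definable on $\KK$ in $\LL^+(\OO)$. Then every second-order property is definable on the class of those $M\in\KK$ whose cardinality $\kappa$ satisfies $2^{<\kappa}=\kappa$.
\end{lemma}
\begin{proof}
We use Lemmas \ref{closure} and \ref{branch} throughout.

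\emph{Step 1: order type $\omega$ is definable.} Say that the order is linear and nonempty, has no last element, and that every element has finitely many predecessors.

\emph{Step 2: being a well-order of $M$ is definable.} Assert that there is a tree on $M$, with levels of order type $\omega$ and nodes labelled by elements of $M$, such that every $a\in M$ labels a node of the first level and an immediate extension of each node. Such a tree exists, since $|M^{<\omega}|=|M|$. In any such tree, every $\omega$-sequence from $M$ is the sequence of labels along a branch. It remains to say that the given order is linear and that no branch gives a descending sequence.

\emph{Step 3: being a full set tree over a well-order of $M$ is definable.} We claim that fullness is equivalent to the following condition:
\begin{quote}
for every $i$ other than the least element, and every branch $B$ of the tree formed by the levels below $i$, the set $F_B$ is carried at level $i$.
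\end{quote}
The condition is clearly necessary. For sufficiency, argue by induction on $i$, and let $F\subseteq\{j\mid j\leq i\}$. If $i$ is least, then $F\setminus\{i\}$ is empty. Otherwise, by the induction hypothesis, $F\setminus\{i\}=F_B$ for a branch $B$ below $i$. In both cases $F\setminus\{i\}$ is carried at level $i$, and hence so is $F$.

\emph{Step 4: universal quantification over relations.} Suppose that $|M|=\kappa=2^{<\kappa}$. The full set tree over $\kappa$ has $\kappa$ nodes, so there is a full set tree on $M$ over some well-order of $M$. In any such tree, the sets $F_B$ are all the subsets of $M$. Therefore $\forall F\subseteq M\ \Phi(F,\ov Z)$ is equivalent to
\[
\text{``some full set tree over a well-order of $M$ has $\Phi(F_B,\ov Z)$ for all branches $B$''.}
\]
A quantifier over $n$-ary relations is reduced to this case by quantifying existentially over a bijection between $M^n$ and $M$. Every second-order formula can be written as a prefix of relation quantifiers followed by a first-order formula, so the lemma follows by induction on the prefix.
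\end{proof}

On countable models, the quantifier over branches expresses finiteness without any help.

\begin{theorem}\label{countable}
If $\OO$ contains a wild operator, then $\LL^+(\OO)$ is equivalent to $\SO$ on countably infinite models.
\end{theorem}
\begin{proof}
Let $M$ be countably infinite, and let $(I,<)$ be a linear order on a nonempty subset of $M$ with no last element. Consider the definable condition
\begin{quote}
there is a set tree over $(I,<)$ on $M$ such that, for every branch $B$, if $F_B$ is unbounded then $(I,<)$ embeds into $(F_B,<)$.
\end{quote}
If $I$ has order type $\omega$, the full set tree is countable and witnesses the condition. Conversely, suppose that the condition holds. Since $I$ is countable, it has an unbounded subset $F$ of order type $\omega$. Each set $F\cap\{j\mid j\leq i\}$ is finite, and is therefore carried at level $i$. So $F=F_B$ for some branch $B$. Then $I$ embeds into $F$, and has order type $\omega$.

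A set is finite if and only if it can be mapped injectively into a proper initial segment of an order of type $\omega$. So finiteness is definable on countably infinite models. Since $2^{<\omega}=\omega$, Lemma \ref{bootstrap} applies.
\end{proof}

By Theorem \ref{compact}, this does not extend to all infinite models. The next lemma shows that a form of compactness is the only obstacle to defining finiteness on large models. Call $\LL^+(\OO)$ \emph{recursively compact} if, for every finite $\OO_0\subseteq\OO$, every recursive and finitely satisfiable set of sentences of $\LL^+(\OO_0)$ has a model.

\begin{lemma}\label{finite}
Suppose that $\LL^+(\OO)$ is not recursively compact. Then there are a cardinal $\lambda$ and a definable property $\mathrm{Fin}(P)$ which implies that $P$ is finite in every infinite model, and is equivalent to the finiteness of $P$ in models of cardinality at least $\lambda$.
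\end{lemma}
\begin{proof}
Since $\Sigma^1_1$ is compact, Lemma \ref{tame} shows that $\OO$ contains a wild operator. By Lemma \ref{branch}, we may assume that all operators in $\OO$ are positive. Let $\OO_0\subseteq\OO$ be finite, and let $\phi_0,\phi_1,\dots$ be a recursive sequence of sentences of $\LL^+(\OO_0)$ that is finitely satisfiable but has no model.

Fix a finite fragment $\mathrm{ZFC}_0$ of ZFC in which recursive functions are representable, and which proves the existence and the inductive clauses of the satisfaction relations of first-order logic and of $\LL^+(\OO_0)$, as well as the existence of definable relations. Let $\mathrm{Fin}(P)$ say that there are a set $N$, a binary relation on it, and elements $m,c\in N$ such that
\begin{description}
\item[(a)] $N\models\mathrm{ZFC}_0$;
\item[(b)] $N\models$ ``$c\in\omega$, and $m$ is a model of $\phi_n$ for all $n\leq c$'';
\item[(c)] the general model given by $N$ and $m$ is correct for $\OO_0$;
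\item[(d)] $P$ can be mapped injectively into the set of $N$-elements of $c$.
\end{description}
Conditions (a) and (b) are first-order, and (d) is $\Sigma^1_1$. Condition (c) is a finite conjunction, with one conjunct for each box $O\in\OO_0$ and each argument $i$ of $O$. If $\theta$ is the guard of $O$, this conjunct says that, for all $u,x\in N$ that are relations on $m$ of the appropriate arities,
\[
\forall\ov Y\,\big(\theta^{u^N}(x^N,\ov Y)\to Y_i\text{ is internal}\big).
\]
Being internal is a first-order property of $Y_i$, $N$ and $m$. So the displayed condition is expressed by $O^+$, and the quantifiers over $u$ and $x$ are available by Lemma \ref{branch}. Thus $\mathrm{Fin}$ is definable.

Suppose that $\mathrm{Fin}(P)$ holds and $P$ is infinite. By (d), $c$ is a nonstandard number. By (b), the general model given by $N$ and $m$ satisfies every $\phi_n$. By (c) and Lemma \ref{transfer}, the $\phi_n$ have a common model, which is a contradiction.

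For the converse, use reflection to choose a limit ordinal $\alpha>\omega$ such that $V_\alpha\models\mathrm{ZFC}_0$ and $V_\alpha$ contains a model of $\phi_0,\dots,\phi_c$ for each $c<\omega$. Put $\lambda=|V_\alpha|$. All relations on these models belong to $V_\alpha$, so (a), (b) and (c) hold for them with $N=V_\alpha$. If $|M|\geq\lambda$ and $P$ is finite, take a copy of $V_\alpha$ inside $M$ and let $c=|P|$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
For every family $\OO$ of operators, exactly one of the following holds.
\begin{description}
\item[(A)] $\LL^+(\OO)$ is equivalent to $\D$ on all models.
\item[(B)] $\LL^+(\OO)$ is equivalent to $\SO$ on countably infinite models, and is recursively compact.
\item[(C)] $\LL^+(\OO)$ is equivalent to $\SO$ on countably infinite models, and is not recursively compact. For some cardinal $\lambda$, it is equivalent to $\SO$ on the class of models whose cardinality $\kappa$ satisfies $\kappa\geq\lambda$ and $2^{<\kappa}=\kappa$.
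\end{description}
Case {\rm(A)} holds if and only if every operator in $\OO$ is tame. All three cases occur. Under GCH, the class in {\rm(C)} consists of all sufficiently large models.
\end{theorem}
\begin{proof}
If every operator is tame, then (A) holds by Lemma \ref{tame}. Otherwise Theorem \ref{countable} applies. If the logic is recursively compact we are in case (B), and if it is not, Lemmas \ref{finite} and \ref{bootstrap} give (C). Under GCH, every infinite $\kappa$ satisfies $2^{<\kappa}=\kappa$.

Cases (B) and (C) plainly exclude each other. Both exclude (A), because a $\Sigma^1_1$ sentence true in $(\omega,<)$ is also true in some countable order not isomorphic to it.

The empty family is in case (A), and $\{\Br\}$ is in case (B) by Theorem \ref{compact}. A family consisting of one intuitionistic implication is in case (C). Indeed, by Lemma \ref{branch} its logic can say that the model is infinite and $P$ is finite, and it can say for each $n$ that $P$ has at least $n$ elements.
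\end{proof}

Without any assumption on cardinal arithmetic, case (C) has the full complexity of second-order logic.

\begin{corollary}
If $\LL^+(\OO)$ is not recursively compact, then the satisfiability problem of $\SO$ is many-one reducible to that of $\LL^+(\OO)$.
\end{corollary}
\begin{proof}
Carry out the translation of Lemma \ref{bootstrap} with the property $\mathrm{Fin}$ of Lemma \ref{finite}. The translation is effective, and each step uses the earlier ones only positively. Since $\mathrm{Fin}$ implies finiteness, the translation of a second-order sentence implies that sentence in every infinite model. The two are equivalent in every strong limit cardinality $\kappa\geq\lambda$.

Given a second-order sentence $\psi$, translate the statement that the relativization of $\psi$ to some nonempty subset holds, and add a conjunct of $\D$ saying that the model is infinite. There are arbitrarily large strong limit cardinals, so the result is satisfiable if and only if $\psi$ is.
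\end{proof}

\section{Further Work}

\subsection{The Boundary between the Last Two Cases}
Case (A) is recognized from the guards by a definability condition. We have no comparable condition that separates (B) from (C). We also do not know whether every logic in case (B) is fully compact, as $\LL^+(\{\Br\})$ is, or whether the restrictions $\kappa\geq\lambda$ and $2^{<\kappa}=\kappa$ in case (C) can be removed. The box over the cuts of a linear order is a natural test case for the second restriction.

\subsection{Downwards Closed Logics}
The logic $\E$ has the same sentences as $\D$, but more open formulas, and our proofs use them. The classification over $\D$ itself must be different. For instance, the box ``every subteam satisfies $\phi$'' is wild, yet it has no effect on a downwards closed formula. A classification in that setting seems to require a one-sided version of the Chang--Makkai theorem.

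\subsection{Finite Models}
Yang's translation is valid in finite models as well, whereas Lemma \ref{realization} depends on compactness and says nothing about them. It remains open which first-order operators give all of $\SO$, and thus the polynomial hierarchy, on finite models.

\end{document}
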